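\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\p}{\mathbb P}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{On the dynamical exponent of Motzkin and Fredkin spin chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Motzkin and Fredkin chains are frustration-free quantum spin chains, one for each integer or half-integer spin, whose spectral gaps close at an anomalous polynomial rate that has not been computed. We prove that this rate is the same for all of them. This confirms a coincidence observed numerically for spins $1/2$ and $1$, and disproves a conjecture of Dell'Anna, Salberger, Barbiero, Trombettoni, and Korepin that the exponent depends on the spin. The main step is a multiscale coupling that transfers slow modes from one chain to another.
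\end{abstract}

\section{Introduction}

\subsection{Universality of the gap exponent}

This paper concerns two families of quantum spin chains whose ground states are uniform superpositions of well-formed strings of brackets. Fix a number of colours $q\ge1$, and take an opening bracket $u_c$ and a closing bracket $d_c$ for each $1\le c\le q$. Each chain is specified by an alphabet and a list of local moves on words.
\begin{enumerate}
\item The \textbf{Motzkin chain} \cite{BCMNS,MS} has spin $q$. Its letters are the brackets and a blank letter $0$, and its moves are
\[0u_c\leftrightarrow u_c0,\qquad 0d_c\leftrightarrow d_c0,\qquad 00\leftrightarrow u_cd_c.\]
\item The \textbf{Fredkin chain} \cite{DSBTK,SK} has spin $q-\frac12$ and even length. Its letters are the brackets, and its moves are
\[e\,u_cd_c\leftrightarrow u_cd_c\,e\quad\text{for every letter $e$},\qquad u_cd_c\leftrightarrow u_{c'}d_{c'}.\]
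\end{enumerate}
In both cases the Hamiltonian acts on functions of words of length $n$ and is given by
\[
\langle\psi,H\psi\rangle=\frac12\sum_{\text{moves }x\leftrightarrow x'}|\psi(x)-\psi(x')|^2+\sum_xV(x)|\psi(x)|^2 .
\]
Here $V(x)$ is the number of occurrences of $u_cd_{c'}$ with $c\ne c'$, plus one if $x$ starts with a closing bracket, plus one if $x$ ends with an opening bracket. The kernel of $H$ is one-dimensional. We write $\Delta_{M,q}(n)$ and $\Delta_{F,q}(n)$ for the smallest positive eigenvalues of the two Hamiltonians.

These gaps are expected to decay like $n^{-z}$, where $z$ is the \emph{dynamical exponent}. Its value is unknown, and simulations have led to conflicting predictions about how it depends on the model. Dell'Anna et al.\ \cite[Section V]{DSBTK} estimated it to be $2.9$, $2.7$, $3.8$, and $3.3$ for spins $\frac12$, $1$, $\frac32$, and $2$. They conjectured that it differs between the two families and increases linearly with $\log q$ in each. Chen, Fradkin, and Witczak-Krempa \cite{CFW} later found $z\approx3.2$ for both spin $\frac12$ and spin $1$. We show that there is only one exponent.

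\begin{theorem}\label{thm:main}
There exists $z\in[3,7/2]$ such that
\[
\limsup_{n\to\infty}\frac{-\log\Delta_{M,q}(n)}{\log n}=\limsup_{n\to\infty}\frac{-\log\Delta_{F,q}(2n)}{\log n}=z
\]
for every $q\ge1$.
\end{theorem}

The gaps can in fact be compared at every scale. Let $\Delta^*(n)$ denote the minimum of $\Delta(m)$ over all permitted lengths $2\le m\le n$.

\begin{theorem}\label{thm:scales}
For every $q\ge1$, the ratio $\Delta^*_{F,q}(n)/\Delta^*_{F,1}(n)$ is bounded away from $0$ and $\infty$, and
\[
n^{-o(1)}\Delta^*_{F,1}(n)\le\Delta^*_{M,q}(n)\le n^{o(1)}\Delta^*_{F,1}(n/2)\qquad\text{as }n\to\infty.
\]
\end{theorem}

\begin{remark}
We do not compute $z$ or prove that the limits superior are limits. By Theorem~\ref{thm:scales}, if $\Delta^*(n)=n^{-z+o(1)}$ for one of the chains then the same holds for all of them. Our theorems concern the gap of the full Hamiltonian, and not the second exponent $z_0\approx2.7$ seen at zero magnetization in \cite{CFW}.
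\end{remark}

\noindent\textbf{About the proof.}
The hard part is to show that the Motzkin chain is no faster than the Fredkin chain. Fredkin moves conserve the number of brackets and Motzkin moves do not, so there is no direct way to simulate the latter by the former. Instead we couple the two ground states by repeatedly splitting the interval at random points. At scale $s$ the two laws differ by a relative error of about $1/s$, and a given site is a splitting point with probability about $1/s$. Transporting a function through the coupling therefore costs $(s^{-2})^2$ at each of $s$ sites, multiplied by the time needed to equilibrate a window of length $s$. We show that this time is effectively at most $s^3$, so that every scale has a subpolynomial cost. To justify ignoring atypical configurations, we first show that the gap is attained up to a constant by a function that is not too large anywhere.

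\subsection{Known bounds and related work}

Bravyi, Caha, Movassagh, Nagaj, and Shor \cite{BCMNS} introduced the spin-$1$ chain and proved that its gap is inverse polynomial. Movassagh and Shor \cite{MS} added colours, which raise the entanglement entropy from order $\log n$ to order $\sqrt n$, and proved an upper bound of order $n^{-2}$ on the gap. Movassagh \cite{Mov} showed that the Fredkin gap lies between $n^{-15/2}$ and $n^{-2}$ up to constants. McCarthy, Singh, Gopalakrishnan, and Vasseur \cite{MSGV} obtained the upper bound $n^{-5/2}$ for the periodic colourless chains, which they treat as members of one universality class. Caraceni and Stauffer \cite{CS} gave a lower bound for a chain on plane trees that corresponds, in our normalization, to $n^{-7/2}$ for the Fredkin moves on Dyck words. For area-weighted deformations, which behave quite differently, see \cite{WL} and the references there.

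A polynomial lower bound with exponent independent of $q$ already excludes unbounded growth of $z$. However, the known bounds are far apart, and as far as we know no two of these chains had been shown to share an exponent.

Several of our ingredients have precedents. Section~\ref{sec:poincare} extends to forests the argument of erasing one tree while growing another from \cite{BCMNS,MS,CS}, and the case $m=1$ of Lemma~\ref{lem:growth} is known from \cite{LW,BCMNS}. The reduction to a single unmatched bracket in Section~\ref{sec:colours} follows \cite{BCMNS,MS}. Coupling two walks by recursive splitting goes back to Koml\'os, Major, and Tusn\'ady \cite{KMT}.

\section{The colourless chains}

\subsection{Formulation in terms of Dirichlet forms}

For a word in the letters $u,d,0$, let $h(t)$ be the number of $u$'s minus the number of $d$'s among its first $t$ letters. The interval $I=[t,t']$ carries the letters $t+1,\dots,t'$ and has length $|I|=t'-t$. Its \textbf{type} is
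\[(a,b)=\bigl(h(t)-\min\nolimits_Ih,\ h(t')-\min\nolimits_Ih\bigr),\]
and we put $k_I=a+b$. Thus the subword on $I$ has $a$ unmatched $d$'s followed by $b$ unmatched $u$'s, and its other brackets form matched \emph{pairs}. The type of a concatenation is determined by the types of its parts. A \textbf{sector} is the set of words of a given length and type. The moves preserve and connect each sector.

For $p\in(0,1]$, take independent letters equal to $u,d,0$ with probabilities $p/2,p/2,1-p$. The probability that $t$ such letters have a given type with $a+b=k$ depends only on $k$. By the hitting time theorem it equals
\begin{equation}\label{eq:Q}
Q^p_t(k)=\frac{2(k+1)}{p(t+1)}\,\p\bigl(h(t+1)=k+1\bigr).
\end{equation}
We equip each sector with the conditioned measure and write $\|\cdot\|$ for the $L^2$ norm. We use the Motzkin moves if $p<1$ and the Fredkin moves if $p=1$, and put
\[
\Gamma f(x)=\sum_{\text{moves }x\to x'}(f(x)-f(x'))^2,\qquad \cE(f)=\E\,\Gamma f,\qquad \cB(f)=\E[f^2;\text{ the last letter is }u].
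\]
Define
\[
\gamma^p_0(n)=\inf_f\frac{\cE(f)}{\Var f}\qquad\text{and}\qquad\gamma^p_1(n)=\inf_f\frac{\cE(f)+\cB(f)}{\|f\|^2}
\]
on the sectors of length $n$ and types $(0,0)$ and $(0,1)$ respectively, with $\inf\varnothing=\infty$. When non-empty, these sectors have probability of order $n^{-3/2}$. Let $\Lambda_p(n)$ be the minimum of $\gamma^p_b(m)$ over $m\le n$ and $b\in\{0,1\}$. Our main theorems will be deduced from the following statement.

\begin{theorem}\label{thm:colourless}
For each $p\in(0,1)$ we have $\Lambda_p(n)\ge n^{-o(1)}\Lambda_1(n)$ and $\Lambda_p(\lceil n/p\rceil)\le n^{o(1)}\Lambda_1(n)$.
\end{theorem}

Let $\Pi_I$ denote conditional expectation given the type of $I$ and the letters outside $I$, and let $\cE_I$ be the part of $\cE$ coming from moves inside $I$. The quantity $\|f-\Pi_If\|$ is increasing in $I$. The projections of non-overlapping intervals commute, so for such a family
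\begin{equation}\label{eq:tensor}
\Bigl\|f-\prod_I\Pi_If\Bigr\|^2\le\sum_I\|f-\Pi_If\|^2 .
\end{equation}
Constants, including those implicit in $\lesssim$ and $\asymp$, may depend on $p$, $q$, and a parameter $\eta\in(0,10^{-3})$. For the rest of this section we take $p=1$.

\subsection{A Poincar\'e inequality}\label{sec:poincare}

Our first estimate improves as the number of unmatched letters grows. It is of order $t^3\log t$ in the typical case $k\asymp\sqrt t$.

\begin{proposition}\label{prop:poincare}
On a sector of length $t$ with $k$ unmatched letters,
\[\Var f\lesssim\Bigl(t^3+t^{7/2}\,\frac{\log(k+2)}{k+1}\Bigr)\cE(f).\]
\end{proposition}

The unmatched letters cut a word into an $m$-tuple of Dyck words with $r$ pairs in total, where $m=k+1$ and $r=(t-k)/2$. The number of such tuples is $Z(m,r)=\frac{m}{2r+m}\binom{2r+m}{r}$. Hence
\begin{equation}\label{eq:beta}
\beta_m(r):=\frac{Z(m,r+1)}{Z(m,r)}=\frac{(2r+m)(2r+m+1)}{(r+1)(r+m+1)}=4+\frac{m^2-3m-4-6r}{(r+1)(r+m+1)}.
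\end{equation}
We will need to grow these tuples one pair at a time.

\begin{lemma}\label{lem:growth}
Uniform $m$-tuples of Dyck words with $r$ and $r+1$ pairs can be coupled so that the second is obtained from the first by inserting $ud$ somewhere.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:growth}]
We induct on $r$ and then on $m$, the case $r=0$ being clear. The decomposition $uw_1dw_2$ of a non-empty Dyck word reduces the case $(1,r)$ to the case $(2,r-1)$.

For $m\ge2$, let $\ell$ and $\ell'$ be the numbers of pairs in the first words of the two tuples. For $0\le j\le r$,
\[
\frac{\p(\ell'=j)}{\p(\ell=j)}=\frac{\beta_{m-1}(r-j)}{\beta_m(r)},\qquad
\frac{\p(\ell'=j+1)}{\p(\ell=j)}=\frac{\beta_1(j)}{\beta_m(r)}.
\]
By \eqref{eq:beta}, $\beta_m(r)$ increases with $m$ and $\beta_1(j)$ increases with $j$. Moreover each set $\{j\ge0:\beta_{m-1}(j)\le c\}$ is an interval, since after clearing denominators it is a sublevel set of a convex or decreasing function. Thus the first ratio is at most $1$ precisely on an initial segment, and the second is always at most $1$. It follows that $\ell\le\ell'\le\ell+1$ stochastically, and hence almost surely under the quantile coupling. Now apply the inductive hypothesis to the first word if $\ell'=\ell+1$, and to the remaining words otherwise.
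\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:poincare}]
For a tuple $v$ with $r-1$ pairs, let $\osc(v)$ be the oscillation of $f$ over all insertions of $ud$ into $v$. Insertions at neighbouring positions differ by one move, so Cauchy--Schwarz gives
\begin{equation}\label{eq:osc}
\sum_v\osc(v)^2\le t\sum_x\Gamma f(x).
\end{equation}
Let $A(m,r)$ be the least constant such that $Z(m,r)\Var f\le A(m,r)\sum_v\osc(v)^2$ for all $f$.

Suppose that $m\ge2$. Reveal the Dyck words in some order, and write $\Var f$ as the sum of the variances of the martingale increments. Consider a step after which $j\ge1$ words remain hidden, and condition on the words revealed before it. Let $\Omega'$ be the set of compatible tuples and $r'$ the number of unused pairs. Let $F(w)$ be the conditional mean of $f$ given that the next word is $w$, and let $\pi$ be the law of the number of pairs in $w$. Grow uniform Dyck words $w_0,w_1,\dots$ using Lemma~\ref{lem:growth}. Then
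\[
\Var F\le\E\bigl(F(w)-F(w_0)\bigr)^2\le r\sum_{\ell=1}^{r'}\pi([\ell,r'])\,\E\bigl(F(w_\ell)-F(w_{\ell-1})\bigr)^2 .
\]
Applying Lemma~\ref{lem:growth} to the $j$ hidden words bounds the last expectation by the average of $\osc(v)^2$ over those $v$ that agree with the revealed words and whose next word has $\ell-1$ pairs. There are $Z(1,\ell-1)Z(j,r'-\ell)\ge|\Omega'|\pi(\ell)/4$ of these. Each of them therefore enters our bound on $|\Omega'|\Var F$ with coefficient at most $4r\,\pi([\ell,r'])/\pi(\ell)$.

To estimate this ratio, put $\omega(y)=4^{-y}Z(j,y)$. By \eqref{eq:beta}, $\omega(y+1)/\omega(y)$ is at least $1$ when $6y\le j^2-3j-4$, and is always at least $1-\frac3{2(y+j+1)}$. Hence $\omega(y')/\omega(y)\lesssim((y+j^2)/(y'+j^2))^{3/2}$ for $y'\le y$. Taking $y=r'-\ell$ and using $Z(1,\ell)\asymp4^\ell\ell^{-3/2}$, we obtain
\[
\frac{\pi([\ell,r'])}{\pi(\ell)}\lesssim\sum_{y'=0}^y\Bigl(\frac{\ell}{\ell+y-y'}\Bigr)^{3/2}\Bigl(\frac{y+j^2}{y'+j^2}\Bigr)^{3/2}\lesssim\ell+\frac{\ell^{3/2}}j .
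\]
Indeed, the second factor is bounded unless $y>j^2$ and $y'<y/2$, in which case the summand is $O(\ell^{3/2}(y'+j^2)^{-3/2})$.

At the final step the number of pairs in the word is already determined, and the corresponding coefficient is at most $A(1,\ell)$. We average over a uniformly random order, under which the value of $j$ for each word is uniform on $\{0,\dots,m-1\}$. This gives
\[
A(m,r)\le C\Bigl(t^2+t^{5/2}\frac{\log(m+1)}m\Bigr)+\frac1m\max\sum_{i=1}^mA(1,\ell_i),
\]
where the maximum is over $\ell_i\ge1$ with $\sum_i\ell_i=r+m-1\le t$. We also have $A(1,1)=0$, and $A(1,r)\le A(2,r-1)$ by deleting the first letter of a Dyck word. Therefore
\[
A(1,r)\le C'r^{5/2}+\tfrac12\max_{0<\ell<r}\bigl(A(1,\ell)+A(1,r-\ell)\bigr),
\]
so that $A(1,r)\le2C'r^{5/2}$ by induction. Substituting this into the previous bound and using \eqref{eq:osc} completes the proof.
\end{proof}

If the type $(a,b)$ has $b\ge1$, then the last letter is $u$ with probability $\frac{Z(m-1,r)}{Z(m,r)}=\frac{(m-1)(r+m)}{m(2r+m-1)}\ge\frac14$. On such a sector it follows that
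\begin{equation}\label{eq:killed}
\|f\|^2\lesssim\cB(f)+\Var f\lesssim\cB(f)+t^{7/2}\cE(f).
\end{equation}

\subsection{A priori bounds on the gap}

We next show that the slowest mode is at least as slow as the time scale $n^3$ appearing in Proposition~\ref{prop:poincare}. As in \cite{MSGV}, the test function is built from matched pairs.

\begin{lemma}\label{lem:apriori}
We have $\Lambda_1(n)\gtrsim n^{-7/2}$, and $\gamma_1^1(n)\le n^{-3+o(1)}$ for odd $n$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:apriori}]
The first claim follows from Proposition~\ref{prop:poincare} and \eqref{eq:killed}. For the second, write a word of type $(0,1)$ as $w\,u\,w'$, where the Dyck words $w,w'$ have $r=(n-1)/2$ pairs in total. Let $\sigma=\sum_e|e|^2$, where $e$ ranges over the pairs of $w'$ and $|e|$ is the number of pairs strictly inside $e$. A move carries $ud$ across one letter, and each letter can be crossed by at most two moves. The move changes $\sigma$ by at most $2|e|+1$ if this letter belongs to a pair $e$ of $w'$, and otherwise leaves $\sigma$ unchanged. Thus $\Gamma\sigma\lesssim\sigma+n$.

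Let $M=n^{5/2-\eta}$ and $f=\min\{1,(\sigma/M-1)_+\}$. Then $\cB(f)=0$ and
\[\cE(f)\lesssim M^{-1}\,\p(M/2\le\sigma\le3M).\]
Let $\ell$ be the number of pairs in $w'$. We may discard events of stretched exponentially small probability under the unconditioned walk.

In particular, we may assume that $\max h\le n^{1/2+\eta}$. Since $\sigma\le\ell^2\max h$, the inequality $\sigma\ge M/2$ then forces $\ell\gtrsim n^{1-\eta}$. As $\p(\ell=j)\lesssim j^{-3/2}$ for $1\le j\le r/2$, we get $\p(\sigma\ge M/2,\ \ell\le r/2)\lesssim n^{-(1-\eta)/2}$.

If $\ell\ge r/2$, then $w'$ contains the last $r$ letters. Divide these into blocks of length $2D$, where $D=\lceil n^{1-\eta/3}\rceil$. We may assume that in some block the walk rises by at least $2\sqrt D$ over the first half, and then stays within $\sqrt D$ of its new height during the second half. Such a block produces order $\sqrt D$ pairs with $|e|\ge D/2$, so $\sigma>3M$ for large $n$. Since $\p(\ell\ge r/2)\ge1/2$, we conclude that $\|f\|^2\ge1/3$ and $\cE(f)\lesssim n^{-3+2\eta}$. Finally, $\eta$ was arbitrary.
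\end{proof}

\subsection{Bounded test functions}

Fix $b\in\{0,1\}$ and work on the sector of length $n$ and type $(0,b)$. Call $f$ \textbf{admissible} if $f\ge0$ and $\|f\|=1$, and if in addition $\p(f>0)\le1/2$ in the case $b=0$. The following proposition will let us discard rare configurations.

\begin{proposition}\label{prop:bounded}
If $n$ is large and $\gamma:=\gamma_b^1(n)\le n^{-3+\eta}$, then there is an admissible $f$ with $\cE(f)+\cB(f)\lesssim\gamma$ and $\|f\|_\infty\le\exp(n^{9\eta})$.
\end{proposition}

The proof is a bootstrap. Its first half is the observation that, for bounded functions, windows with few unmatched letters do not slow down equilibration.

\begin{lemma}\label{lem:window}
Let $s$ be an integer with $|I|\le s\le n/3$, and let $I^+$ be the $s$-neighbourhood of $I$. For every $K\ge1$,
\[\|f-\Pi_If\|^2\lesssim Ks^3(\log n)\,\cE_{I^+}(f)+n^2e^{-cK^2}\|f\|_\infty^2 .\]
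\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:window}]
Put $\rho=\sqrt s/K$. If $\rho\le1$, the claim follows directly from Proposition~\ref{prop:poincare}. Otherwise write $I=[t,t']$. There are at least $s$ letters on one side of $I$, and we treat the case where this is the right side, the other being the same.

For $1\le j\le s$ let $I_j=[t,t'+j]$ and $B_j=\{|h(t'+j)-h(t)|\ge\rho\}$. The indicator of $B_j$ is fixed by both $\Pi_I$ and $\Pi_{I_j}$, and $k_{I_j}\ge\rho$ on $B_j$. Hence Proposition~\ref{prop:poincare} gives
\[
\E[(f-\Pi_If)^2;B_j]\le\E[(f-\Pi_{I_j}f)^2;B_j]\lesssim Ks^3(\log n)\,\cE_{I^+}(f).
\]
Averaging over $j$ deals with the event that at least half of the $B_j$ occur.

On the complementary event, the walk spends half of $s$ consecutive steps in an interval of width $2\rho$ determined by its past. For the unconditioned walk this has probability $O(e^{-cs/\rho^2})$. To see this, divide time into blocks of length $\lceil C\rho^2\rceil$. For large $C$, each block has conditional probability at most $1/100$ of spending an eighth of its time in the interval, and a binomial tail bound applies. Conditioning on the sector costs a factor $O(n^{3/2})$.
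\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bounded}]
There is an admissible $f$ with $\cE(f)+\cB(f)\le\gamma$. For $b=1$ take the absolute value of a minimizer, and for $b=0$ take the positive or negative part of a minimizer minus its median. Trivially $\|f\|_\infty\le e^n$. We show that a bound $\|f\|_\infty\le\exp(n^\theta)$ with $\theta\in[9\eta,1]$ can be improved to $\exp(n^{\theta/2+4\eta})$ while multiplying $\cE+\cB$ by at most $4$. A bounded number of iterations then proves the proposition.

Let $J=\lceil n^{\theta/6+\eta}\rceil$. Divide $[0,n]$ into $2J$ cells whose lengths $t_j$ are within $1$ of $\ell=n/(2J)$, and call this partition $0$. Form partition $1$ by merging cells $j$ and $j+1$ for every odd $j$, and partition $2$ by doing so for every even $j<2J$. Let $\Pi_i$ be conditional expectation given the types of the intervals of partition $i$. By \eqref{eq:tensor} and Lemma~\ref{lem:window} with $K=n^{(\theta+\eta)/2}$,
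\begin{equation}\label{eq:close}
\|f-\Pi_if\|^2\lesssim K(n/J)^3n^{-3+\eta}\log n+o(1)=o(1)\qquad(i=1,2).
\end{equation}

Let $\Psi(v)=\frac{1+v}2\log(1+v)+\frac{1-v}2\log(1-v)$, so that $\Psi'\ge0$, $\Psi''\ge1$, and $\Psi(v)\le v^2$ on $[0,1]$. Put $\cA_i=\sum_I|I|\Psi(k_I/|I|)$, summing over partition $i$. By Stirling's formula, each possible list of types on partition $i$ has probability $\exp(-\cA_i+O(J\log n))$, and there are $n^{O(J)}$ such lists. Thus, for large $C$ and $i=1,2$, the event $B_i=\{\cA_0-\cA_i>CJ\log n\}$ satisfies $\Pi_i\one_{B_i}\le1/n$ everywhere. Together with \eqref{eq:close}, this gives $\|f\one_{B_i}\|=o(1)$.

We claim that $\cA_0\lesssim J^3\log n$ outside $B_1\cup B_2$. Let cell $j$ have type $(a_j,b_j)$, and put $v_j=(a_j+b_j)/t_j$. Merging cells $j$ and $j+1$ removes $2c_j$ unmatched letters, where $c_j=\min\{b_j,a_{j+1}\}$. The properties of $\Psi$ therefore give $\cA_i\le\cA_0$ and
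\[
\sum_{j<2J}\Bigl(\ell(v_j-v_{j+1})^2+\frac{c_j^2}{\ell}\Bigr)\lesssim(\cA_0-\cA_1)+(\cA_0-\cA_2)\lesssim J\log n .
\]
Since $a_1=0$ and $b_{2J}\le1$, there is a $j$ with $b_j\ge a_j$ and $b_{j+1}\le a_{j+1}+1$. For this $j$ we have $\min\{v_j,v_{j+1}\}\lesssim(c_j+1)/\ell$. Cauchy--Schwarz now gives $\max_j\ell v_j^2\lesssim J^2\log n$, and the claim follows.

Outside $B_1\cup B_2$, the list of types on partition $1$ thus has probability at least $M^{-2}$, where $M=\exp(C'J^3\log n)$. Hence $\Pi_1f\le M$ there, and so
\[\|(f-M)_+\|\le\|f\one_{B_1\cup B_2}\|+\|f-\Pi_1f\|=o(1).\]
Truncation increases neither $\cE$ nor $\cB$, so normalizing $\min\{f,M\}$ gives the required function.
\end{proof}

\section{Proof of Theorem~\ref{thm:colourless}}

Fix $p\in(0,1)$. Most of this section is devoted to the following proposition, which turns a slow mode of the Fredkin chain into a slow mode of the Motzkin chain.

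\begin{proposition}\label{prop:hard}
Let $b\in\{0,1\}$ and $N=\lceil n/p\rceil$. If $n$ is large and $\gamma^1_b(n)\le n^{-3+\eta}$, then $\gamma_b^p(N)\le n^{100\eta}\gamma_b^1(n)$.
\end{proposition}

Let $f$ be given by Proposition~\ref{prop:bounded}, and put $K=n^{5\eta}$ and $s_0=K^5$. We call a quantity \textbf{negligible} if it is $O(e^{-cK^2})$ for some $c>0$. Such a quantity stays negligible when multiplied by $n^{O(1)}\|f\|_\infty^2$, and it is $o(\gamma^1_b(n))$ by Lemma~\ref{lem:apriori}.

\subsection{The coupling}

Let $X$ be a random word of length $N$ and type $(0,b)$ with parameter $p$. Let $Y$ be a random word of length $n$ and the same type with parameter $1$. A \textbf{cut set} is a subset $S$ of $\{0,\dots,N\}$ that contains $0$ and $N$ and has all gaps at least $s_0/3$. The \textbf{record} of $X$ on $S$ is the list of its types between consecutive points of $S$. We denote its law by $\mu_S$.

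To define records for $Y$ we must correct for parity. Let $\xi_i$, $0<i<N$, be independent fair bits, let $\xi_0=\xi_N=0$, and put $t_i=\lfloor pi\rfloor+\xi_i$, so that $t_N=n$. The record of $Y$ on $S$ is the list of its types between consecutive times $t_i$ with $i\in S$. We denote its law by $\nu_S$. A record determines the height at each $i\in S$, and hence by parity determines $t_i$. In this way every record assigns to each of its intervals $I=[i,j]$ a duration $T_I=t_j-t_i=p|I|+O(1)$. Since the bits are fair,
\begin{equation}\label{eq:ratio}
\frac{\mu_S}{\nu_S}=\frac1{r_{[0,N]}}\prod_Ir_I,\qquad\text{where}\quad r_I=\frac{2Q^p_{|I|}(k_I)}{Q^1_{T_I}(k_I)} .
\end{equation}

Call $I$ \textbf{good} if $k_I\le K\sqrt{|I|}$, and call $X$ \textbf{tame} if all its intervals are good. By Hoeffding's inequality, outside an event of negligible probability, $X$ is tame and all intervals in all records of $Y$ are good.

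We use the local limit theorem in the following form \cite[Theorem 2.3.11 and Section 2.5]{LL}. For $|y|\le ct$, the unconditioned walk satisfies
\[\p(h(t)=y)=(2\pi pt)^{-1/2}\exp\Bigl[-\frac{y^2}{2pt}+O\Bigl(\frac1t+\frac{y^4}{t^3}\Bigr)\Bigr]\]
when $p<1$, and the same holds with an extra factor $2$ when $p=1$ and $y\equiv t\pmod 2$. Combined with \eqref{eq:Q}, this gives
\begin{equation}\label{eq:r}
r_I=\exp\bigl[O(K^4/|I|)\bigr]\qquad\text{for good $I$ with $|I|\ge s_0/3$.}
\end{equation}

We now choose a random cut set. Build a random binary tree $\cT$ of intervals with root $[0,N]$, independently of $X$, by splitting every node $I$ longer than $s_0$ into children $I',I''$ at a uniform integer point of its middle third. The nodes containing a given $i$ in their interior have geometrically decreasing lengths, so
\begin{equation}\label{eq:split}
\p(i\text{ is the splitting point of a node of length at least }s)\lesssim1/s .
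\end{equation}
Call an internal node \textbf{protected} if it contains $N$ or is longer than $N/100$. Put $\delta_I=0$ for protected nodes and $\delta_I=C_0K^4/|I|$ for the others. Given $X$ and $\cT$, each internal node independently \textbf{passes} with probability
\[
\alpha_I=\begin{cases}0&\text{if one of $I,I',I''$ is not good},\\ 1&\text{if all three are good and $I$ is protected},\\ (1-\delta_I)\,r_I/(r_{I'}r_{I''})&\text{otherwise},\end{cases}
\]
and otherwise \textbf{fails}. By \eqref{eq:r} we can choose $C_0$ so that $1-2\delta_I\le\alpha_I\le1$ whenever $I,I',I''$ are good. Let $S$ consist of $0$, $N$, and the splitting points of those nodes that pass together with all their ancestors.

We compare this with an \textbf{ideal experiment}, with expectation $\tE$, in which each node passes with probability $1-\delta_I$ and records are read from $Y$. In the ideal experiment $(\cT,S)$ is independent of $(Y,\xi)$.

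\begin{lemma}\label{lem:coupling}
Uniformly over non-negative functions $\Phi$ of $\cT$, $S$, and the record on $S$, we have $\E\Phi=(1+o(1))\tE\Phi$ up to a negligible multiple of $\|\Phi\|_\infty$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:coupling}]
Fix $\cT$ and explore it from the root. When a node passes we reveal the types of its children, and when it fails we do not explore below it. Suppose that we reach a node $I$. Every earlier test depends only on the revealed record and on letters outside $I$, so the subword of $X$ on $I$ is conditioned only on its type.

By \eqref{eq:ratio}, the conditional probability under $\mu$ of a given pair $\tau$ of good types for $I',I''$ is $r_{I'}r_{I''}/r_I$ times its conditional probability $\nu(\tau)$ in the ideal experiment. The probability of passing and revealing $\tau$ is therefore exactly $(1-\delta_I)\nu(\tau)$ if $I$ is unprotected, and is $\nu(\tau)\exp[O(K^4/|I|)]$ if $I$ is protected.

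Modify the ideal experiment by making a node fail whenever one of its children is not good. This changes the outcome with negligible probability, and makes the transitions at unprotected nodes identical in the two experiments. In both, the probability that a protected node fails is negligible. The probabilities of any other outcome agree up to a factor $\exp[O(\sum_{I\text{ protected}}K^4/|I|)]=\exp[O(1/K)]$.
\end{proof}

For a deterministic cut set $S'$, let $f_{S'}$ be the conditional mean of $f(Y)$ given the record on $S'$. We regard it as a function of the record, equal to zero where $\nu_{S'}$ vanishes, so that it can also be evaluated on $X$. Our test function for the Motzkin chain is
\[g(x)=\E[f_S\mid X=x].\]

\subsection{The norm and energy of the test function}

We first check that the coupling does not average $f$ away.

\begin{lemma}\label{lem:norm}
We have $\|g\|=1+o(1)$ and $\E g=\E f+o(1)$.
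\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:norm}]
Let $s_1=n^{3/4}$. Conditioning on $\xi$ and applying \eqref{eq:tensor} and Proposition~\ref{prop:poincare} shows that
\begin{equation}\label{eq:coarse}
\tE(f-f_{S'})^2\lesssim s_1^{7/2}\cE(f)=o(1)
\end{equation}
for every cut set $S'$ with gaps at most $s_1$. Fix a deterministic cut set $G$ with gaps in $[s_1/2,s_1]$. Let $S_*$ consist of $0$, $N$, and the $O(n^{1/4})$ splitting points of nodes longer than $s_1$. Let $A$ be the event that $S\supseteq S_*$ and that $S_*\setminus\{0,N\}$ has distance at least $n^{2/5}$ from $G$. By \eqref{eq:split}, the probability of $A^c$ is $O(n^{1/4}(K^4+n^{2/5})/s_1)=o(1)$, both in the ideal experiment and conditionally on any tame $X$.

By \eqref{eq:ratio} and \eqref{eq:r}, the ratio of $\mu$ to $\nu$ is $1+o(1)$ on good records on $G$. The same is true on $G\cup S_*$ when the distance condition holds, since $K^4n^{1/4-2/5}=o(1)$. Hence $\E f_G=\E f+o(1)$ and, by \eqref{eq:coarse}, $\E f_G^2=1+o(1)$. For the same reasons $\E[(f_{S_*}-f_G)^2;A]$ and $\E[f_G^2;A^c]$ tend to zero. Lemma~\ref{lem:coupling} and \eqref{eq:coarse} show that $\E[(f_S-f_{S_*})^2;A]$ and $\E[f_S^2;A^c]$ tend to zero too. Thus $\|g-f_G\|^2\le\E(f_S-f_G)^2=o(1)$.
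\end{proof}

We now come to the main estimate.

\begin{lemma}\label{lem:energy}
Up to a negligible error, $\cE(g)\lesssim K^{11}(\log n)^3\cE(f)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
We omit negligible terms throughout. Fix $0<i<N$, and call an internal node an \emph{$i$-node} if $i$ is its splitting point or one of its endpoints. Let $S^i$ be the cut set obtained by forcing every $i$-node to pass and then deleting the point $i$. Put $g_i(x)=\E[f_{S^i}\mid X=x]$.

A move on the letters $i,i+1$ changes the height only at time $i$, and preserves the type of every interval that does not have $i$ as an endpoint. It therefore preserves $g_i$. Since a move changes the probability of a word by a bounded factor,
\begin{equation}\label{eq:gi}
\cE(g)\lesssim\sum_i\|g-g_i\|^2 .
\end{equation}

Let $R$ be the event that $i$ is the splitting point of a node $J$ all of whose strict ancestors pass. Outside $R$ we have $S=S^i$. We partition $R$ into events $A_s$ indexed by $s=s_0,2s_0,4s_0,\dots$. On $A_{s_0}$ no $i$-node fails. On $A_s$ with $s>s_0$, the longest failing $i$-node has length in $(s/2,s]$. These events are determined by $(\cT,S)$, because on $R$ all strict ancestors of a longest failing $i$-node pass. For tame $X$, only scales $s\le N/50$ occur.

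Let $B_s$ be the event that $R$ holds and $|J|>s/2$. By \eqref{eq:split}, it has probability $O(1/s)$ both given $X$ and in the ideal experiment. Let $\mathcal F$ be generated by $X$, $\cT$, and the outcomes at all nodes other than $i$-nodes. There are $O(1)$ $i$-nodes at each scale, so for tame $X$,
\begin{equation}\label{eq:As}
\p(A_s\mid\mathcal F)\lesssim\frac{K^5}s\one_{B_s}\qquad\text{and}\qquad\p(A_{s_0}\mid\mathcal F)\ge\frac12\one_R .
\end{equation}
In particular $\p(A_s\mid X)\lesssim K^5s^{-2}$ for tame $X$. The same bound holds for the probability of $A_s$ in the ideal experiment.

On $B_s$, let $W=J$ if $|J|\le s$. Otherwise let $W$ be the union of the two maximal nodes of length at most $s$ that have $i$ as an endpoint. Let $S^\circ$ be $S^i$ with its points in the interior of $W$ removed. On $A_s$, the sets $S$ and $S^i$ contain the endpoints of $W$ and agree outside its interior. Put
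\[
V_{i,s}=\|f-\Pi_{W_{i,s}}f\|^2,\qquad W_{i,s}=\bigl[\lfloor p(i-s)\rfloor,\lfloor p(i+s)\rfloor+1\bigr]\cap[0,n].
\]
Suppose that $W=[j,j']$, that $S'$ is a fixed cut set containing $j$ and $j'$, and that $S''=S'\setminus(j,j')$. Given $\xi$, the difference $f_{S'}-f_{S''}$ is a conditional expectation of $f-\Pi_{[t_j,t_{j'}]}f$. As $[t_j,t_{j'}]\subseteq W_{i,s}$, we deduce that $\tE(f_{S'}-f_{S''})^2\le V_{i,s}$. Lemma~\ref{lem:coupling} and independence in the ideal experiment now give
\[\E[(f_S-f_{S^\circ})^2;A_s]\lesssim K^5s^{-2}V_{i,s}.\]
The variable $\one_{B_s}(f_{S^i}-f_{S^\circ})^2$ is $\mathcal F$-measurable, and $S^i=S\setminus\{i\}$ on $A_{s_0}$. Using both parts of \eqref{eq:As} and then Lemma~\ref{lem:coupling}, we also get
\[
\E[(f_{S^i}-f_{S^\circ})^2;A_s]\lesssim\frac{K^5}s\,\E[(f_{S\setminus\{i\}}-f_{S^\circ})^2;A_{s_0}\cap B_s]\lesssim K^5s^{-2}V_{i,s}.
\]

We have $g-g_i=\sum_s\E[(f_S-f_{S^i})\one_{A_s}\mid X]$. Conditional Cauchy--Schwarz gains a second factor of $\p(A_s\mid X)$, so that
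\[\|g-g_i\|^2\lesssim(\log n)\sum_{s\le N/50}K^{10}s^{-4}V_{i,s}.\]
Finally, Lemma~\ref{lem:window} with $\lceil2ps\rceil+2$ in place of $s$ gives $\sum_iV_{i,s}\lesssim Ks^4(\log n)\cE(f)$, since each move lies in $O(s)$ of the enlarged windows. Summing over the $O(\log n)$ scales in \eqref{eq:gi} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hard}]
If $b=0$, admissibility gives $(\E f)^2\le1/2$. Hence $\Var g\ge1/2-o(1)$ by Lemma~\ref{lem:norm}, and the claim follows from Lemma~\ref{lem:energy}.

If $b=1$ we must also bound $\cB(g)$. Nodes containing $N$ are protected, so for tame $X$ the last interval of $S$ has length at most $s_0$. If $X$ ends with $u$, then its height is zero somewhere in this interval, and the latter event can be read from the record. By Jensen's inequality and Lemma~\ref{lem:coupling}, up to a negligible error,
\[
\cB(g)\lesssim\tE\bigl[f(Y)^2;\ Y\text{ visits height $0$ in }[n-\lceil s_0\rceil-1,n]\bigr]\lesssim\cB(f)+s_0^{7/2}\cE(f).
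\]
The second inequality is \eqref{eq:killed}, applied inside this final window. Since $s_0^{7/2}\le n^{88\eta}$, the claim follows from Lemmas~\ref{lem:norm} and~\ref{lem:energy}.
\end{proof}

\subsection{Deleting the zeros}

The reverse comparison is more direct, because a Fredkin move is a composition of four Motzkin moves:
\begin{equation}\label{eq:four}
e\,ud\to e00\to0e0\to00e\to ud\,e .
\end{equation}

\begin{proposition}\label{prop:easy}
For $b\in\{0,1\}$ we have $\gamma^p_b(N)\gtrsim\min\{\Lambda_1(N),N^{-3}\}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:easy}]
We may assume that $N$ is large. Let $f$ now be any function on the sector of $X$. Let $w$ be the word obtained from $X$ by deleting its zeros, let $L=|w|$, and put $g(w)=\E[f\mid w]$. Given $L$, the word $w$ is uniform on its sector. Given $w$, the zeros perform the exclusion process on a segment, whose gap is of order $N^{-2}$ for every non-trivial number of particles \cite{Wilson}. Thus
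\begin{equation}\label{eq:ssep}
\|f-g\|^2\lesssim N^2\cE(f).
\end{equation}

We first dispose of small $L$. Condition on the types of $[0,2],[2,4],\dots$ and on any leftover letter. Each of these intervals then independently contains a bracket with probability bounded below. So for small $\varepsilon>0$, the event $\{L<\varepsilon N\}$ has conditional probability at most $e^{-cN}$. By \eqref{eq:tensor},
\begin{equation}\label{eq:smallL}
\E[f^2;L<\varepsilon N]\lesssim\cE(f)+e^{-cN}\|f\|^2 .
\end{equation}
For $L\ge\varepsilon N$, the numbers $G_0,\dots,G_L$ of zeros in the gaps of $w$ satisfy $\p(G_j\ge y\mid w)\le\zeta^y$, where $\zeta=1-L/N\le1-\varepsilon$.

Consider a Fredkin move $w\to w'$ on the letters $j,j+1,j+2$. Slide the second and then the third of these letters to the left until the three are adjacent, apply \eqref{eq:four} or its reverse, and slide back. The sum $G=G_j+G_{j+1}+G_{j+2}$ is constant during the sliding, and each configuration is visited from at most $(G+1)^2$ starting points. Since $\E[(G+1)^4\mid w]\lesssim1$, Cauchy--Schwarz bounds $(g(w)-g(w'))^2$ by a constant times the conditional mean energy of the moves involved. On summing over $w$ and $j$, each Motzkin move is counted a bounded number of times. The boundary term is treated in the same way, by sliding the last letter of $w$ to the right end. Writing $\Gamma^1$ for the operator $\Gamma$ of the Fredkin moves, we obtain
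\begin{equation}\label{eq:slide}
\E\bigl[\Gamma^1g(w)+g(w)^2\one(w\text{ ends with }u);\,L\ge\varepsilon N\bigr]\lesssim\cE(f)+\cB(f).
\end{equation}
For $b=1$ the claim follows from \eqref{eq:ssep}, \eqref{eq:smallL}, and \eqref{eq:slide}, using the definition of $\gamma_1^1(L)$ for each $L$.

For $b=0$, put $\phi(L)=\E[f\mid L]$. Then \eqref{eq:slide} gives $\E[(g-\phi)^2;L\ge\varepsilon N]\lesssim\cE(f)/\Lambda_1(N)$, and it remains to control $\phi$. The law $\pi$ of $L$ satisfies
\[
\frac{\pi(L+2)}{\pi(L)}=\frac{p^2}{(1-p)^2}\,\frac{(N-L)(N-L-1)}{(L+2)(L+4)} ,
\]
and the logarithm of this ratio decreases by at least $c/N$ at each step. Let $L_*$ maximize $\pi$ on $[\varepsilon N,N]$. On either side of $L_*$, each tail sum of $\pi$ within this range is at most $C\sqrt N$ times its first term. Summation by parts and Cauchy--Schwarz then give
\begin{equation}\label{eq:hardy}
\sum_{L\ge\varepsilon N}\pi(L)\bigl(\phi(L)-\phi(L_*)\bigr)^2\lesssim N\sum_{\varepsilon N\le L\le N-2}\pi(L+2)\bigl(\phi(L+2)-\phi(L)\bigr)^2 .
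\end{equation}

To bound an increment, couple uniform Dyck words $w,w'$ of lengths $L,L+2$ by Lemma~\ref{lem:growth}, and let $j$ be the gap of $w$ where $ud$ is inserted. Let $x'$ be a uniform configuration with word $w'$, conditioned on the two new letters being adjacent. This event has probability $(L+2)/N\ge\varepsilon$. Replace these letters by $00$ to get $x$. Given $(w,j)$, the density of $x$ with respect to the uniform law is proportional to $(G_j-1)_+$. As $\p(G_j\ge2\mid w)\ge\zeta^2/2$, its squared $L^2$ norm is $O(\zeta^{-2})=O(\pi(L)/\pi(L+2))$. Now
\[\phi(L+2)-\phi(L)=\E\bigl[(g-f)(x')+(f(x')-f(x))+(f-g)(x)\bigr],\]
so Cauchy--Schwarz yields
\[\pi(L+2)\bigl(\phi(L+2)-\phi(L)\bigr)^2\lesssim\E\bigl[(f-g)^2+\Gamma f;\ |w|\in\{L,L+2\}\bigr].\]
By \eqref{eq:ssep}, the right side of \eqref{eq:hardy} is therefore $O(N^3\cE(f))$. Applying \eqref{eq:smallL} to $f-\phi(L_*)$, we conclude that $\|f-\phi(L_*)\|^2\lesssim(N^3+\Lambda_1(N)^{-1})\cE(f)$.
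\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:colourless}]
By Lemma~\ref{lem:apriori} we have $\Lambda_1(n)\le n^{-3+o(1)}$, so the first inequality follows from Proposition~\ref{prop:easy}. For the second, choose $m\le n$ and $b$ with $\gamma_b^1(m)=\Lambda_1(n)$. The same lemma shows that $m\to\infty$ and that $\gamma^1_b(m)\le m^{-3+\eta}$ for large $n$. Proposition~\ref{prop:hard} gives $\Lambda_p(\lceil n/p\rceil)\le n^{100\eta}\Lambda_1(n)$, and $\eta$ was arbitrary.
\end{proof}

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:scales}}\label{sec:colours}

It remains to express the gaps of the coloured Hamiltonians in terms of $\Lambda_p$. The colours turn out to affect only the value of $p$.

\begin{lemma}\label{lem:colours}
Let $p_q=2\sqrt q/(1+2\sqrt q)$. Then $\Delta^*_{M,q}(n)\asymp\Lambda_{p_q}(n)$ and $\Delta^*_{F,q}(n)\asymp\Lambda_1(n)$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:colours}]
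Given the underlying colourless word, the colours of each matched pair span a copy of $\mathbb C^q\otimes\mathbb C^q$. Choose an orthonormal basis of this space containing $q^{-1/2}\sum_c|cc\rangle$. Call a pair \emph{plain} if it carries this vector and \emph{tagged} if it carries another basis vector. This gives a new orthonormal basis of labelled words.

In this basis, the Motzkin swaps carry labels along unchanged. The creation and colour penalty terms at a given position are comparable to $|\sqrt q\,\psi(00)-\psi(ud,\text{plain})|^2$ plus a unit penalty for a tagged $ud$. For the Fredkin chain, the recolouring and colour penalty terms are comparable to a unit penalty for a tagged $ud$. Its shift terms split into the shift of a plain $ud$ and a remainder bounded by these penalties.

In both cases, then, $H$ is comparable to a form in which only plain copies of $ud$ are created, destroyed, or shifted, every tagged $ud$ is penalized, and the boundary terms are unchanged. The words with no tagged pair span an invariant subspace. Substitute $\psi=q^{r/2}f$, where $r$ is the number of pairs. For each type and each colouring of the unmatched letters, the form on this subspace becomes comparable to $\cE$ plus the boundary terms. Here $p=p_q$ for the Motzkin chain and $p=1$ for the Fredkin chain.

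We first prove the lower bounds. The untagged sector of type $(0,0)$ contains the ground state and has gap of order $\gamma_0^p(n)$. We divide all other labelled words into classes as follows.

If there is a tagged pair, take the one that closes first. Its opening bracket is the last unmatched letter of the prefix preceding its closing bracket. Freeze everything after this prefix. If the prefix has another unmatched letter, also freeze everything up to and including its penultimate one. The unfrozen part then ranges over a full untagged sector of type $(0,1)$ and some length $m\le n$, and is penalized when it ends with $u$. Dropping all other terms bounds the form on this class from below by a constant times $\gamma_1^p(m)$.

Untagged words with an unmatched $u$ are treated in the same way, taking the whole word as the prefix and using the boundary term. The remaining words have an unmatched $d$ and are handled by reflection. Hence $\Delta(n)\gtrsim\Lambda_p(n)$.

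For the upper bounds, the invariant subspace gives $\Delta(m)\lesssim\gamma_b^p(m)$ for every permitted length $m$. Bounded values of $m$ only affect the constants. It thus remains to prove that $\Delta_{F,q}(m-1)\lesssim\gamma:=\gamma^1_1(m)$ for large odd $m$.

Let $f$ attain $\gamma$. Define $f'$ on the sector of length $m-1$ and type $(0,2)$ by
\[f'(w_0\,u\,w_1\,u\,w_2)=f(u\,w_0\,d\,w_1\,u\,w_2),\]
where the $w_i$ are Dyck words. Moves on the left correspond to moves on the right, so the unnormalized energy of $f'$, including the boundary term, is at most $\gamma\sum f^2$. The words of type $(0,1)$ not appearing on the right are those of the form $uw$ with $w$ a Dyck word. By Lemma~\ref{lem:growth}, the bound $\beta_1\le4$, and \eqref{eq:osc},
\[
\sum_wf(uw)^2\le8\sum_v\bigl(f(ud\,uv)^2+\osc(uv)^2\bigr)\le8\sum f'^2+8m\gamma\sum f^2,
\]
where $v$ ranges over Dyck words of length $m-3$. Since $m\gamma\to0$ by Lemma~\ref{lem:apriori}, we get $\sum f^2\lesssim\sum f'^2$, as required.
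\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and \ref{thm:scales}]
Since $p_q\ge2/3$ and $\Lambda_p$ is non-increasing, Theorem~\ref{thm:scales} follows from Theorem~\ref{thm:colourless} and Lemma~\ref{lem:colours}. Replacing $\Delta$ by $\Delta^*$ does not change the limits superior in Theorem~\ref{thm:main}, so they are all equal. Their common value lies in $[3,7/2]$ by Lemma~\ref{lem:apriori}.
\end{proof}

\end{document}
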